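\documentclass[prd,aps,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{The exact amplification exponent for preheating a bouncing universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a matter bounce, an oscillating scalar field excites the fields coupled to it by parametric resonance, both before and after the bounce. The efficiency of this process has so far been expressed through an effective growth index inferred from numerical work. We compute it in closed form. For a condensate of mass $m$ with interaction $\frac12g^2\phi^2\chi^2$, and without back-reaction, the comoving density of $\chi$ particles obeys $\ln{\cal N}=(\sqrt2\pi-4)\Lambda+o(\Lambda)$ at large $\Lambda=gm_{pl}/(\sqrt{3\pi}m)$. Half of this exponent is accumulated before the bounce, and the same half governs preheating after inflation. The derivation does not assume random phases and is independent of the mechanism of the bounce. It fixes, at leading logarithmic order, the couplings for which back-reaction sets in only after the bounce.
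\end{abstract}

\maketitle

\section{Introduction}

Nonsingular bouncing cosmologies replace the initial singularity by a transition from contraction to expansion. If the contraction is matter dominated, vacuum fluctuations acquire a scale-invariant spectrum \cite{Wands,Finelli}, and the resulting matter bounce is an alternative to inflation. A universe which contracts in a cold state must still produce its particles. In some models gravitational production is sufficient \cite{Quintin}. Another possibility, proposed by Cai, Brandenberger and Zhang \cite{CBZ}, is that the oscillating field $\phi$ which drives the contraction excites an entropy field $\chi$ by parametric resonance.

Such a resonance is familiar from preheating after inflation \cite{TB,KLS94,STB}. Kofman, Linde and Starobinsky \cite{KLS} described it as a sequence of scatterings with effectively random phases, a picture later developed into a statistical theory \cite{AB}. Zlatev, Huey and Steinhardt \cite{ZHS} instead integrated the Floquet index along the path of a mode through the Mathieu chart. They found a mean index of about $0.12$ numerically, inferred from the chart that long wavelengths dominate, and restricted the method to couplings for which stochastic effects are unimportant. Recent treatments include numerical studies \cite{TN,GB} and analytic work on narrow bands \cite{KS}. We know of no closed expression for the total amplification in the massive model.

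Ref.~\cite{CBZ} applied the stochastic picture to the bounce, using an effective index $\eta$ between $0.1$ and $0.18$. It concluded that the resonance lasts twice as long as after inflation, and it derived a window for the coupling $g$. Two issues remain open. First, the uncertainty in $\eta$ moves each edge of that window by almost its whole width. Second, the modes leave the contraction strongly squeezed, so that the expansion could undo the amplification as well as repeat it. A doubled duration therefore does not by itself imply a doubled exponent.

In this article we settle both issues in the limit of large $\Lambda=gm_{pl}/(\sqrt{3\pi}m)$. The comoving density of produced particles is
\be\label{main}
 \ln{\cal N}=c\Lambda+o(\Lambda)\ \ \mbox{at the bounce},\qquad
 \ln{\cal N}=2c\Lambda+o(\Lambda)\ \ \mbox{at late times},\qquad
 c=\frac{\pi}{\sqrt2}-2=0.22144\ldots
\ee
We obtain the exponent also for any non-negative waveform of the oscillating mass term.

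The main tool is a sum rule for the Floquet index. At zero momentum it is mathematically the Kramers--Kronig sum rule for the Bloch index of a periodic dielectric \cite{LGG,SGS}. The use of complex spectral parameters, Riccati equations and potential theory comes from the spectral theory of Schr\"odinger operators \cite{JM,DS,CS}, where slowly varying potentials have also been studied \cite{SZ}. What we add is the application to preheating, an extension of the sum rule to redshifting momenta which proves that long wavelengths dominate, and a proof that the result governs the true evolution through the bounce.

Section II specifies the background, and Section III derives the sum rule. In Section IV we follow the modes through the bounce and establish Eq.~(\ref{main}). Sections V and VI treat the constraints on $g$ and a non-minimal coupling, and Section VII contains our conclusions. Throughout, $m_{pl}=G^{-1/2}$.

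\section{Background and modes of a matter bounce}

We consider a flat Friedmann--Robertson--Walker universe and the potential
\be
 V=\frac12m^2\phi^2+\frac12g^2\phi^2\chi^2 ,
\ee
and we treat $\chi$ as a test field. We use the time $x=mt$, with the bounce at $x=0$, and measure comoving wave numbers $k$ in units of $m$. A prime denotes $d/dx$, and
\be
 {\cal H}=\frac{a'}{a},\qquad f=\frac{\sqrt{3\pi}\,\phi}{m_{pl}},\qquad d=\sqrt{1+x^2}.
\ee
The rescaled mode $X=a^{3/2}\chi_k$ satisfies
\be\label{mode}
 X''+QX=0,\qquad Q=\frac{k^2}{a^2}+\Lambda^2f^2+U,\qquad U=-\frac94{\cal H}^2-\frac32{\cal H}' .
\ee

The background is held fixed as $\Lambda\to\infty$. We assume only that $a>0$, that
\be\label{bg1}
 |{\cal H}|\le C/d,\qquad |{\cal H}'|\le C/d^2,\qquad |f|+|f'|\le C/d
\ee
at all times, and that as $x\to\pm\infty$
\be\label{bg2}
 \frac{a}{|x|^{2/3}}\to a_\pm>0,\qquad f^2=\frac{w_\pm(x)}{x^2}+O(|x|^{-3}).
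\ee
Here $C$ is a generic constant. Each waveform $w_\pm$ is non-negative, $\pi$-periodic and not identically zero, and has a Lipschitz square root. The bounce need not be symmetric, and nothing further is required of the physics which produces it.

These conditions hold when the massive field dominates away from the bounce. Indeed, with $(\phi,\phi')=\sqrt{3/4\pi}\,m_{pl}|{\cal H}|(\sin\vartheta,\cos\vartheta)$ the field equations read
\be
 (1/{\cal H})'=3\cos^2\vartheta,\qquad \vartheta'=1+\tfrac32{\cal H}\sin2\vartheta .
\ee
Integrating the oscillating terms by parts gives $1/{\cal H}=3x/2+O(1)$ and $\vartheta=x+\delta_\pm+O(1/|x|)$. Hence
\be\label{sin}
 w_\pm=\sin^2(x+\delta_\pm).
\ee

We normalize the modes by $X\bar X'-\bar XX'=i$ and define the occupation number by
\be\label{nk}
 2n_k+1=\frac{|X'|^2+\omega_k^2|X|^2}{\omega_k},\qquad \omega_k^2=\frac{k^2}{a^2}+\frac{\Lambda^2}{d^2}.
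\ee
The initial state is the vacuum, $n_k\to0$ as $x\to-\infty$. Its existence is shown in Section IV. The comoving density is
\be\label{Ndef}
 {\cal N}(x)=\int_{k<\Lambda^2}\frac{d^3k}{(2\pi)^3}\,n_k(x).
\ee
The cutoff serves only to avoid renormalization. Any higher power of $\Lambda$ gives the same results.

\section{A sum rule for the Floquet index}

\subsection{The Setup}

Let $u=\Lambda/|x|$, so that $u^2$ is the resonance parameter $q$ of Ref.~\cite{CBZ}. For $|x|$ of order $\Lambda$, the amplitude $u$ changes little in one period, and the term $k^2/a^2$ scales as $u^{4/3}$. This leads us to the periodic equation
\be\label{frozen}
 X''+QX=0,\qquad Q=zu^{4/3}+u^2w(x),
\ee
with constant $u$ and $z$. Let $e^{\pi\mu(z,u)}$ be the larger modulus of its two Floquet multipliers. The index $\mu\ge0$ is continuous in both arguments, also when they are complex. Since $|dx|=\Lambda\,du/u^2$, the quantity of interest is
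\be\label{F}
 F(z)=\int_0^\infty\mu(z,u)\,\frac{du}{u^2},\qquad z\ge0 .
\ee
Its relation to $n_k$ is established in Section IV. Angular brackets denote the average over a period, and we set
\be
 \Delta=\sqrt{\av w}-\av{\sqrt w}\ge0 .
\ee

We need two facts about complex $Q$. First, the flux $J=-\im(\bar XX')$ obeys
\be\label{flux}
 J'=|X|^2\,\im Q .
\ee
Suppose that $Q$ is periodic and that $\im Q\ge0$ does not vanish identically. A Floquet solution with multiplier $\nu$ then has $(|\nu|^2-1)J>0$ at every point, so $|\nu|\ne1$. The growing solution has no zeros, and its logarithmic derivative $r=X'/X$ is periodic, with
\be\label{ric}
 r'+r^2=-Q,\qquad \im r<0 .
\ee
The complex index $\gamma=\av r$ lies in the fourth quadrant, has real part $\mu$, and is analytic in the parameters of $Q$. For the decaying solution the logarithmic derivative has positive imaginary part, and its real part has mean $-\mu$.

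Second, let $X$ be a solution with $\im r<0$ for any $Q$, periodic or not, and let $\Omega(x)$ be any function with $\im\Omega<0$. Differentiating $Y=X'+\Omega X=(r+\Omega)X$ gives
\be\label{Y}
 \frac{Y'}{Y}=\Omega+\frac{\Omega'-\Omega^2-Q}{r+\Omega},\qquad |r+\Omega|\ge|\im\Omega| .
\ee

\subsection{Complex Amplitudes}

We fix $z\ge0$ and continue to $u=|u|e^{i\theta}$ with $0<\theta<\pi/2$, where $\im Q\ge0$. We compare $\gamma$ with $\gamma_0=-i\av Q^{1/2}$, the index of the averaged equation. Both are analytic in $u$ and lie in the fourth quadrant.

Consider first small $|u|$. Half the trace of the monodromy matrix is $\cosh\pi\gamma$, and it is an entire function of $zu^{4/3}$ and $u^2$. By translation invariance, its first variation about a constant $Q$ depends only on the mean of the perturbation. Thus $\cosh\pi\gamma-\cosh\pi\gamma_0=O(|u|^4)$. As $u\to0$, the normalized Floquet solutions approach the only Floquet solution of $X''=0$, a constant, and so $\gamma\to0$. It follows that $\gamma^2-\gamma_0^2=O(|u|^4)$. Two numbers in the same quadrant satisfy $|\gamma-\gamma_0|\le|\gamma+\gamma_0|$, and therefore, uniformly in $\theta$,
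\be\label{small}
 \gamma-\gamma_0=O(|u|^2).
\ee

For large $|u|$ we use Eq.~(\ref{Y}) with $\Omega=-iu\sqrt w-i|u|^{2/3}$. The periodic function $r+\Omega$ stays in the lower half-plane, so $\av{Y'/Y}=\gamma$. Moreover,
\begin{align}
 \Omega'-\Omega^2-Q&=-iu(\sqrt w)'+2u|u|^{2/3}\sqrt w+|u|^{4/3}-zu^{4/3},\nonumber\\
 |\im\Omega|&=|u|\sqrt w\cos\theta+|u|^{2/3}.
\end{align}
This shows that $\gamma$ is bounded on each annular sector. For $|u|\ge1$ it gives $|\gamma+iu\av{\sqrt w}|\le C\min(|u|^{2/3}/\cos\theta,|u|)$. Consequently
\be\label{large}
 (\gamma-\gamma_0)/u\to i\Delta\qquad(|u|\to\infty)
\ee
at each $\theta$, with a bound uniform in $\theta$.

On the imaginary axis $u=iv$ we write $\gamma=A-iB$ and $\gamma_0=A_0-iB_0$. If $z=0$, then $Q=-v^2w\le0$. The multipliers are then real and distinct, and the growing solution has no zeros. So $\gamma$ is continuous up to this axis, and $B=B_0=0$.

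For $z>0$ we now show that $B>B_0$ unless $w$ is constant, in which case $\gamma=\gamma_0$. With $r=r_1-ir_2$ and $b=zv^{4/3}/2$, Eq.~(\ref{ric}) becomes
\be\label{r12}
 r_1'+r_1^2-r_2^2=v^2w+b,\qquad r_2'+2r_1r_2=\sqrt3\,b .
\ee
Since $r_1'\ge b-r_1^2$, the function $r_1$ can cross zero only upwards. It is periodic with positive mean, and hence positive. Evaluating the first equation at the minimum of $r_1$, and the second at the maximum of $r_2$, we find
\be\label{rb}
 r_1\ge\sqrt b,\qquad 0<r_2\le\tfrac{\sqrt3}{2}\sqrt b .
\ee
Let $\sigma_1^2$, $\sigma_2^2$ and $\sigma_{12}$ be the variances and the covariance of $r_1$ and $r_2$ over a period. Multiplying the second equation of (\ref{r12}) by $r_2-B$ and averaging yields
\be
 \av{r_1(r_2-B)^2}=-B\sigma_{12}.
\ee
By Eq.~(\ref{rb}), the left side is at least $\sqrt b\,\sigma_2^2$ and the right side is at most $\frac{\sqrt3}{2}\sqrt b\,\sigma_1\sigma_2$. Thus
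\be\label{sig}
 \sigma_{12}\le0,\qquad \sigma_2\le\tfrac{\sqrt3}{2}\sigma_1 .
\ee
The average of Eq.~(\ref{ric}) is $\gamma_0^2=\av{r^2}$, that is,
\be
 A_0^2-B_0^2=A^2-B^2+\sigma_1^2-\sigma_2^2,\qquad A_0B_0=AB+\sigma_{12}.
\ee
Suppose that $B\le B_0$. The second relation gives $A_0\le A$, and the first then gives $\sigma_1\le\sigma_2$. By Eq.~(\ref{sig}) both variances vanish. Hence $r$ is constant, and so is $w$.

\subsection{The Integrated Index}

We apply Cauchy's theorem to $(\gamma-\gamma_0)/u^2$ on the part of the first quadrant between two circles, and take the real part. The edge approaching the real axis gives the integral of $\mu/u^2$, because $\gamma$ is bounded there and $\re\gamma_0\to0$. The imaginary axis, traversed downwards, gives the integral of $(B-B_0)/v^2$. By Eqs.~(\ref{small}) and (\ref{large}), the small arc tends to zero and the large arc tends to $-\pi\Delta/2$. Both straight edges have non-negative integrands, so each converges separately. We arrive at
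\be\label{sumrule}
 F(z)=\frac\pi2\Delta-\int_0^\infty\frac{B-B_0}{v^2}\,dv .
\ee
In particular, for any non-constant waveform,
\be\label{Fmax}
 F(0)=\frac\pi2\Big(\sqrt{\av w}-\av{\sqrt w}\Big),\qquad F(z)<F(0)\quad\mbox{for all }z>0 .
\ee
Fatou's lemma shows from Eq.~(\ref{F}) that $F$ is lower semicontinuous, and from Eq.~(\ref{sumrule}) that it is upper semicontinuous. Thus $F$ is continuous.

For the waveform (\ref{sin}) we have $\av w=1/2$ and $\av{\sqrt w}=2/\pi$, so that
\be
 2F(0)=\pi\Delta=\frac{\pi}{\sqrt2}-2=c .
\ee
This sums the contributions of all the instability bands, including the last one, in which the resonance is not broad.

\section{Resonance of the entropy field through the bounce}

We now return to the exact equation (\ref{mode}). We label the modes by $z$, where $k^2=z\Lambda^{4/3}$. With $\mu_\pm$, $F_\pm$ and $\Delta_\pm$ referring to the waveforms $w_\pm$, we define
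\be
 \Gamma(z)=2F_-(z/a_-^2)+2F_+(z/a_+^2).
\ee
Let $\Lambda\to\infty$, and evaluate $n_k$ at any time with $x/\Lambda\to+\infty$, including $x=+\infty$. We will prove that
\be\label{spec}
 \int_{z_1}^{z_2}\Big|\frac{\ln(2n_k+1)}{\Lambda}-\Gamma(z)\Big|\,dz\to0\qquad(0<z_1<z_2<\infty),
\ee
\be\label{total}
 \ln(1+{\cal N})=\pi(\Delta_-+\Delta_+)\Lambda+o(\Lambda).
\ee
At a fixed time $x$, such as the bounce point, the same statements hold with only the terms labelled $-$. In both cases the right side of Eq.~(\ref{total}) is also an upper bound at all earlier times. The spectrum (\ref{spec}) is stated in the mean because interference can suppress individual modes. The total (\ref{total}) holds as $\Lambda\to\infty$ with no exceptional couplings.

We choose $0<s<1<S$ and divide the history into an inner zone $|x|\le s\Lambda$, two intermediate zones $s\Lambda\le|x|\le S\Lambda$, and two outer zones $|x|\ge S\Lambda$. The constants $C$ do not depend on $s$, $S$ or $\Lambda$. Terms written $o(\cdot)$ refer to $\Lambda\to\infty$ at fixed $s$ and $S$.

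\subsection{The Inner and Outer Zones}

For any real functions $\omega>0$ and $h$, let
\be
 P=X'+hX,\qquad I=\frac{|P|^2+\omega^2|X|^2}{\omega},\qquad D=Q-h'+h^2-\omega^2 .
\ee
Then $X'=P-hX$ and $P'=hP-(\omega^2+D)X$. For real or complex $Q$ it follows that
\be\label{I}
 |(\ln I)'|\le\Big|2h-\frac{\omega'}{\omega}\Big|+\frac{|D|}{\omega}.
\ee

In the inner zone we take $h=0$ and $\omega^2=|k^2|/a^2+\Lambda^2f^2+\Lambda/d$. By Eq.~(\ref{bg1}),
\be
 \Big|\frac{\omega'}{\omega}\Big|\le\frac Cd+\frac{\Lambda|f'|}{\omega}\le C\sqrt{\Lambda/d},\qquad
 \frac{|U-\Lambda/d|}{\omega}\le C\sqrt{\Lambda/d}.
\ee
If $z$ is not real and non-negative, $|D|/\omega$ contains a further term of size at most $2|k|/a$. The change of $\ln I$ in this zone therefore satisfies
\be\label{inner}
 |\delta\ln I|\le C\sqrt s\,\Lambda\quad(z\ge0),\qquad
 |\delta\ln I|\le C(1+\sqrt{|z|})\,s^{1/3}\Lambda\quad(z\ \mbox{complex}).
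\ee
The bouncing phase enters the calculation only through this estimate and the sign in Eq.~(\ref{flux}).

In the outer zones we need only real $k>0$. Let $W$ be a periodic primitive of $w_\pm-\av{w_\pm}$, and take
\be
 \omega^2=\frac{k^2}{a^2}+\frac{\Lambda^2\av{w_\pm}}{x^2},\qquad h=\frac{\omega'}{2\omega}+\frac{\Lambda^2W}{x^2}.
\ee
The ratio $\omega'/\omega$ is a weighted mean of $-{\cal H}$ and $-1/x$, with weights whose derivatives are $O(1/|x|)$. Hence $\omega'/\omega=O(1/|x|)$ and $(\omega'/\omega)'=O(x^{-2})$. The leading oscillating term cancels in $D$, which leaves $D=O(\Lambda^2|x|^{-3}+\Lambda^4x^{-4}+x^{-2})$. The right side of Eq.~(\ref{I}) is then at most $C[\Lambda^2/x^2+1/(x^2\omega)]$. Using $C\omega\ge\max(\Lambda/|x|,k|x|^{-2/3})$, we obtain
\be\label{outer}
 |\delta\ln I|\le\frac{C\Lambda}{S}+\frac C\Lambda\Big(1+\ln_+\frac\Lambda k\Big),
\ee
where $\ln_+=\max(\ln,0)$.

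The same bounds show that $(\sqrt\omega X,P/\sqrt\omega)$ evolves by a rotation plus an integrable perturbation. Since $h/\omega\to0$ and $\omega/\omega_k\to1$ as $|x|\to\infty$, the initial vacuum exists and $n_k$ has a limit at late times.

Within each zone, $I$ and $2n_k+1$ differ at most by a factor polynomial in $\Lambda$, uniformly in $k$. For bounded $z$ and $|x|\le S\Lambda$ the same is true of $|X|^2+|X'|^2$. Passing between these quantities changes their logarithms by $o(\Lambda)$.

\subsection{The Resonant Zones}

Let $y$ solve Eq.~(\ref{mode}) with $(y,y')=(1,-i)$ at $x=-S\Lambda$, and define
\be
 {\cal A}(z)=(y+iy')\big|_{x=S\Lambda}.
\ee
This is an entire function of $z$ of order at most $1/2$. For $\im z\ge0$, Eq.~(\ref{flux}) shows that $J\ge1$ at all later times, \emph{including the bouncing phase}. Since $|{\cal A}|^2=|y|^2+|y'|^2+2J$ and $2J\le|y|^2+|y'|^2$, we have
\be\label{Abounds}
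 |{\cal A}|^2\ge4,\qquad |y|^2+|y'|^2\le|{\cal A}|^2\le2(|y|^2+|y'|^2).
\ee

For real $z$, the quantity $|y|^2+|y'|^2$ is the sum of the squared entries of the transfer matrix. The vacuum data at $-S\Lambda$ equal $(1,-i)/\sqrt2$ multiplied by a real unimodular matrix. That matrix and its inverse have the same norm, which is controlled by Eq.~(\ref{outer}). Hence, uniformly for $z$ in any interval $(0,Z]$,
\be\label{nA}
 \big|\ln(2n_k+1)-\ln|{\cal A}|^2\big|\le\frac{C\Lambda}{S}+\frac C\Lambda\ln_+\frac1k+o(\Lambda).
\ee

We first evaluate ${\cal A}$ for $z$ in a compact subset of $\im z>0$. In an intermediate zone, Eq.~(\ref{bg2}) gives, uniformly,
\be
 Q=\frac{z}{a_\pm^2}u^{4/3}+u^2w_\pm(x)+o(1),\qquad u=\frac{\Lambda}{|x|}.
\ee
Let $-\Omega(x,u)$ be the logarithmic derivative of the \emph{decaying} Floquet solution of the corresponding equation with constant $u$. It is periodic in $x$ and smooth in $u$, and $\re\av\Omega=\mu_\pm$. By compactness, $\im\Omega$ is negative and bounded away from zero.

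We insert $\Omega(x,\Lambda/|x|)$ in Eq.~(\ref{Y}) with $X=y$. This is allowed because $J>0$ implies $\im(y'/y)<0$. The numerator in Eq.~(\ref{Y}) is $o(1)$, since $u'=O(1/\Lambda)$, and the denominator is bounded away from zero. Also, $|Y|^2$ is comparable to $|y|^2+|y'|^2$. Across the zone, $\ln(|y|^2+|y'|^2)$ therefore changes by
\be
 2\int\re\Omega\,dx+o(\Lambda)=2\Lambda\int_{1/S}^{1/s}\mu_\pm(z/a_\pm^2,u)\frac{du}{u^2}+o(\Lambda).
\ee
This holds whatever the state in which the mode enters the zone, provided that $J>0$. The two resonant periods thus cannot cancel. Including the inner zone through Eq.~(\ref{inner}), we find
\be\label{cplx}
 \Big|\frac{\ln|{\cal A}|^2}{\Lambda}-G(z)\Big|\le Cs^{1/3}+o(1),\qquad
 G(z)=2\sum_\pm\int_{1/S}^{1/s}\mu_\pm(z/a_\pm^2,u)\frac{du}{u^2},
\ee
where $C$ depends on $z$ only through an upper bound on $|z|$. The function $G$ is continuous everywhere and harmonic for $\im z>0$.

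\subsection{Return to Real Momenta}

By Hadamard's theorem ${\cal A}(z)={\cal A}(0)\prod_n(1-z/z_n)$, and by Eq.~(\ref{Abounds}) all the zeros have $\im z_n<0$. Consequently $|{\cal A}(z)|\le|{\cal A}(z+i\delta)|$ for $\im z\ge0$ and $\delta>0$. We apply Eq.~(\ref{cplx}) at $z+i\delta$ and let $\delta\to0$ after $\Lambda\to\infty$. This gives
\be\label{upper}
 \frac{\ln|{\cal A}|^2}{\Lambda}\le G(z)+Cs^{1/3}+o(1),
\ee
uniformly on bounded subsets of the closed upper half-plane.

Now take a half-disc in the upper half-plane whose diameter contains $[z_1,z_2]$ in its interior. The difference between the two sides of Eq.~(\ref{upper}) is non-negative and continuous on the closed half-disc, and harmonic inside. At a fixed interior point it is at most $2Cs^{1/3}+o(1)$, by Eq.~(\ref{cplx}). Its value at that point is its boundary average with respect to harmonic measure, whose density has a positive lower bound on $[z_1,z_2]$. Hence the integral of the difference over $[z_1,z_2]$ is at most $Cs^{1/3}+o(1)$.

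Together with Eq.~(\ref{nA}), this bounds the integral in Eq.~(\ref{spec}) by
\be
 C\Big(s^{1/3}+\frac1S\Big)+\int_{z_1}^{z_2}(\Gamma-G)\,dz+o(1).
\ee
As $s\to0$ and $S\to\infty$, the function $G$ increases to the bounded function $\Gamma$. This proves Eq.~(\ref{spec}).

\subsection{The Total Density}

It remains to control large momenta. For $z\ge Z$ we apply Eq.~(\ref{I}) in the intermediate zones with $h=0$ and $\omega=k/a$. Its right side is at most $C(1/|x|+\Lambda^2|x|^{-4/3}/k)$. Adding the other zones, we find, uniformly for $z\ge Z$,
\be\label{UV}
 \frac{\ln(2n_k+1)}{\Lambda}\le C\Big(\sqrt s+\frac1S+\frac{1}{s^{1/3}\sqrt Z}\Big)+o(1).
\ee
Given $\epsilon>0$, we choose $s$ and $S$, and then $Z$, so that this is below $\epsilon$. With $Z$ fixed, we choose $s$ and $S$ anew in Eqs.~(\ref{nA}) and (\ref{upper}). For $0<z\le Z$ and large $\Lambda$ they give
\be\label{IR}
 \ln(2n_k+1)\le[\Gamma(z)+\epsilon]\Lambda+\frac C\Lambda\ln_+\frac1k .
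\ee
By Eq.~(\ref{Fmax}), $\Gamma(z)\le\Gamma(0)=\pi(\Delta_-+\Delta_+)$. The factor $k^{-C/\Lambda}$ is integrable, and the volume of momentum space in Eq.~(\ref{Ndef}) is a power of $\Lambda$. This proves the upper bound in Eq.~(\ref{total}).

Conversely, by continuity we can choose $z_1$ so small that $\Gamma>\Gamma(0)-\epsilon$ on $[z_1,2z_1]$. By Eq.~(\ref{spec}), for large $\Lambda$ we have $\ln(2n_k+1)\ge[\Gamma(0)-2\epsilon]\Lambda$ on at least half of that interval. Since $d^3k=2\pi\Lambda^2\sqrt z\,dz$, the lower bound follows.

All these estimates are uniform in the time at which the evolution is stopped. Stopping earlier removes part of the integral $G$, whose integrand is non-negative, and this gives the upper bound at earlier times. Stopping at a fixed $x$ removes exactly the term labelled $+$. Likewise, starting from $n_k=0$ at a fixed $x$ removes the term labelled $-$. The last case describes preheating after inflation.

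For the waveform (\ref{sin}) we have thus established Eq.~(\ref{main}), together with $\ln{\cal N}=c\Lambda+o(\Lambda)$ after inflation. The bounce squares the inflationary yield, up to subexponential factors. Furthermore, Eqs.~(\ref{Fmax}), (\ref{UV}) and (\ref{IR}) show that for each $z_1>0$ only an exponentially small fraction of the particles has $z>z_1$. At the times when $q=1$, almost all of them therefore have physical momenta much smaller than $m$.

\section{Constraints on the coupling}

We specialize to Eq.~(\ref{sin}) and compare the energy density of the produced quanta with the scale $\bar\rho$ of the background,
\be
 \rho_\chi=\frac{m^4}{a^3}\int_{k<\Lambda^2}\frac{d^3k}{(2\pi)^3}\,\omega_kn_k,\qquad
 \bar\rho=\frac{m^2m_{pl}^2}{6\pi d^2}.
\ee
Away from the bounce, $\bar\rho$ is the energy density of the condensate. The ratio $d^2/a^3$ is bounded above and below. Also, $\omega_k\le C\Lambda^2$ at all times, and $\omega_k\ge1/(C\Lambda)$ for $|x|\le\Lambda^2$. The results of Section IV, evaluated at $x=0$ and $x=\Lambda^2$, then give
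\be
 \sup_{x\le0}\frac{\rho_\chi}{\bar\rho}=\frac{m^2}{m_{pl}^2}\,e^{c\Lambda+o(\Lambda)},\qquad
 \sup_{x}\frac{\rho_\chi}{\bar\rho}=\frac{m^2}{m_{pl}^2}\,e^{2c\Lambda+o(\Lambda)}.
\ee
We define
\be\label{gstar}
 g_*=\frac{\sqrt{3\pi}}{\pi/\sqrt2-2}\,\frac{m}{m_{pl}}\ln\frac{m_{pl}}{m}\simeq13.86\,\frac{m}{m_{pl}}\ln\frac{m_{pl}}{m},
\ee
and let $m/m_{pl}\to0$ with $g/g_*$, $a(x)$ and $f(x)$ fixed. The two suprema become
\be
 (m/m_{pl})^{2-g/g_*+o(1)}\qquad\mbox{and}\qquad(m/m_{pl})^{2-2g/g_*+o(1)} .
\ee
The relative Hartree correction to the squared mass of $\phi$, which is $g^2/m^2$ times the variance of $\chi$, obeys the same upper bounds. This follows from $|X|^2\le(2n_k+1)/\omega_k$ and $g^2=(m/m_{pl})^{2+o(1)}$.

There are thus three regimes. For $g<g_*$ the produced energy is negligible at all times. For $g>2g_*$ the test-field energy exceeds that of the background before the bounce, and the prescribed background is inconsistent. In the window
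\be\label{window}
 g_*<g<2g_*
\ee
the bounce is reached with negligible back-reaction, and the resonance continues until back-reaction becomes important during the expansion.

In units of $(m/m_{pl})\ln(m_{pl}/m)$, the bounds of Ref.~\cite{CBZ} reduce at leading logarithmic order to $3/(2\eta)$ and $3/\eta$. For the quoted range of $\eta$, the lower edge lies between $8.3$ and $15$, and the upper edge between $17$ and $30$. Eq.~(\ref{window}) fixes them at $13.86$ and $27.73$, and shows that both are sharp.

Published results give some indication of the accuracy at finite coupling. For $m=10^{-6}m_{pl}$ and $g=10^{-4}$ we obtain $2c\Lambda=14.4$. Ref.~\cite{CBZ} estimated an increase of about $15$ in $\ln n_k$ for a long-wavelength mode, and found agreement with a numerical solution. For the same mass, our threshold for back-reaction after inflation is $2g_*=3.8\times10^{-4}$, while Ref.~\cite{KLS} found back-reaction to be crucial for $g\gtrsim3\times10^{-4}$. These comparisons are consistency checks and do not bound the error terms.

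\section{Geometric preheating}

A coupling $\frac12\xi R\chi^2$ to the Ricci scalar provides a second channel for resonance \cite{BL,TMT,CBZ}. It adds $\xi R/m^2=\xi(6{\cal H}'+12{\cal H}^2)$ to $Q$. For fixed $\xi$ this term is $O(d^{-2})$, which is the only property of $U$ that we have used. All the exponents above are therefore independent of $\xi$.

The exponent does change when $\xi$ is of order $\Lambda^2$. Without averaging over the oscillations, the curvature in the contracting phase is
\be
 \frac{R}{m^2}=\frac{8}{3x^2}\big[2\sin^2(x+\delta_-)-\cos^2(x+\delta_-)\big]+O(|x|^{-3}).
\ee
We set $\xi=-\frac38\kappa\Lambda^2$ with $0<\kappa<1/2$. Up to a shift of phase, the two couplings combine into $\Lambda^2f^2$ with the strictly positive waveform
\be
 w_-=(1-2\kappa)\sin^2x+\kappa\cos^2x .
\ee
The new $f$ is real and satisfies Eq.~(\ref{bg1}) for $x\le-x_1$, with $x_1$ sufficiently large and independent of $\Lambda$. At that time Eq.~(\ref{total}) gives
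\be\label{geo}
 \frac{\ln(1+{\cal N})}{\Lambda}\to\pi\sqrt{\frac{1-\kappa}{2}}-2\int_0^{\pi/2}\sqrt{(1-2\kappa)\sin^2x+\kappa\cos^2x}\;dx .
\ee
This reduces to $c$ as $\kappa\to0$. It vanishes only at $\kappa=1/3$, that is, at $\xi=-\Lambda^2/8$, where the two modulations cancel. If $f$ stays real and satisfies Eq.~(\ref{bg1}) through the bounce, the final exponent is twice as large. Couplings for which the total mass term changes sign lead to tachyonic growth and are not covered by our analysis.

\section{Conclusions and Discussion}

We have determined the leading exponent of resonant particle production in a matter bounce. Each of the two oscillating phases contributes
\be
 \pi|t|\Big(\sqrt{\av{m_\chi^2}}-\av{m_\chi}\Big)
\ee
to $\ln{\cal N}$, where $m_\chi$ is the oscillating effective mass of $\chi$ and the product is independent of $t$. For $m_\chi=g|\phi|$ this equals $0.0721\,gm_{pl}/m$. The two contributions add, irrespective of the bouncing phase which joins them.

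The calculation also clarifies the role of stochastic resonance. The phase accumulated between zeros of $\phi$ is about $2\Lambda/|x|$, and it changes by an amount of order one per oscillation only for $|x|\lesssim\sqrt\Lambda$. That interval lies within the inner zone and does not affect the leading exponent. At large coupling the total growth is set by the slow passage through the instability bands. The picture of Ref.~\cite{ZHS} thus becomes exact, for the exponent, in a limit for which it was not expected to hold.

Our results have two limitations. We have not bounded the size of the $o(\Lambda)$ terms, so the thresholds (\ref{window}) are exact only at leading logarithmic order. We have also treated $\chi$ as a test field on a homogeneous background. The analysis identifies when back-reaction sets in, but the subsequent rescattering and the approach to a thermal radiation era require a nonlinear treatment.

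\end{document}
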